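\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\rtHz}{\sqrt{\mathrm{Hz}}}

\begin{document}

\title{Charge Management below the Cosmic-Ray and Thermal Noise Limits using UV LEDs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cosmic rays charge the proof masses of space-based gravitational wave
observatories at random, and the photocurrents that remove the charge add shot
noise. We calculate how quiet passive charge control can be. Controllers that
regulate photoelectrons from a metal with a retarding potential are shown to
obey a sharp thermal limit. A UV LED and a UV LED driven electron gun evade this
limit if the electron beam is collimated and aimed at the far edge of the mass.
No charge measurement is needed, and every surface facing the mass stays
grounded. For a LISA-sized mass exchanging $10^5\,e/\mathrm{s}$ in each
direction, the calculated intrinsic charge noise is $1.0\times10^3\,e/\rtHz$.
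At 0.1\,mHz this is 17 times below the thermal limit for the same rate, and 76
times below the cosmic-ray noise measured by LISA Pathfinder. The results are
theoretical. Surface potential and magnetic fluctuations add to this level, and
we give tolerances for both.
\end{abstract}

\maketitle

The proof masses of the Laser Interferometer Space Antenna (LISA) have no
electrical connection to their housings. The charge left on them by cosmic rays
therefore performs a random walk, which stray electric fields convert into force
noise \cite{Antonucci}. LISA Pathfinder (LPF) measured this walk in flight
\cite{LPF17} and found the spectrum
\begin{equation}
S_0(f)=2\lambda/\omega^2,\qquad \omega=2\pi f ,
\label{eq:floor}
\end{equation}
with effective rates $\lambda=1060\pm90\,\mathrm{s}^{-1}$ and
$1360\pm130\,\mathrm{s}^{-1}$ for its two masses. The net charging rate was
$\lambda_0\approx24\,\mathrm{s}^{-1}$. Here spectra are one-sided and the charge
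$q$ is counted in units of $e$. For numerical examples we take
$\lambda=1200\,\mathrm{s}^{-1}$, the LPF capacitance $C=34.2\,$pF, and
$T=293\,$K. Then $S_0^{1/2}=7.8\times10^4\,e/\rtHz$ at 0.1\,mHz.

Charge also disturbs the mirrors of ground-based detectors \cite{LIGO}. Those
mirrors are insulators and have no single potential. Our analysis concerns
conductors, such as proof masses and the torsion pendulums used to test them.

Pollack \emph{et al.}\ \cite{Pollack} demonstrated DC charge control of a
pendulum with grounded surroundings, removing electrons with a UV LED and adding
them with an LED driven gun. They obtained rates of order $10^5\,e/\mathrm{s}$,
a relaxation time near 40 minutes, and an upper limit of
$3\times10^5\,e/\rtHz$ on the charge noise. Continuous discharge was later
tested on LPF \cite{LPF18}. Pulsed \cite{Inchauspe}, two-LED \cite{Yang,Wang}
and slow-photoelectron \cite{Wang} schemes have been demonstrated on the ground.
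In this literature Eq.~(\ref{eq:floor}) is the baseline, and discharging is
regarded as a source of additional shot noise \cite{LPF17,Hollington}. Wang
\emph{et al.}\ \cite{Wang} reached a relaxation time of 3\,s, but for this
reason advise against continuous operation at such currents. We know of no
passive scheme that has been shown to go below Eq.~(\ref{eq:floor}).

In this report we derive a lower bound on the noise of retarding-potential
controllers, and find a balanced form of illumination that comes close to it. We
then show that the two devices of Ref.~\cite{Pollack}, arranged as in
Fig.~\ref{fig:setup}, go below both this bound and Eq.~(\ref{eq:floor}). Several
ingredients are old. The linear shot-noise description of continuous discharge
is standard (see, e.g., Ref.~\cite{DalBosco}), and the emission model is
Fowler's \cite{Fowler}. The distinction between barrier control and deflection
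control of an electron current comes from vacuum tube theory \cite{Pierce}. An
electron beam has also been used to cool the motion of a nanowire passively
\cite{Nigues}. Our contribution is the resulting limits on charge noise and a
self-regulating design that passes them. We report no measurements or
simulations.

\begin{figure}[b]
\setlength{\unitlength}{1mm}
\begin{picture}(85,36)
\put(38,20){\framebox(34,9){proof mass}}
\put(38,8){\line(1,0){34}}
\put(45,4){\small grounded wall}
\put(0,8){\vector(1,0){0}}
\put(0,8){\line(6,1){77}}
\put(4,3){\line(0,1){5}}
\put(4,9.4){\line(0,1){5}}
\put(37,9){\line(0,1){4.4}}
\put(37,14.9){\line(0,1){3.5}}
\put(0,16){\small from gun}
\put(6,3){\small slit 1}
\put(28,8){\small slit 2}
\put(76,18){\line(1,0){6}}
\put(82,18){\line(0,1){6}}
\put(76,24){\line(1,0){6}}
\put(75,14){\small dump}
\put(55,35){\vector(0,-1){5.5}}
\put(57,32){\small UV LED}
\end{picture}
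\caption{The deflection controller (not to scale). The face of the mass has
length $L$ and lies a distance $d$ from the wall. Two slits of width $w$, a
distance $L$ apart, aim the beam at the far edge. A positive mass pulls more of
the beam onto itself. The UV LED removes electrons at a constant rate.
\label{fig:setup}}
\end{figure}

We model the charge as a jump process. Cosmic rays change $q$ by $k$ at rate
$\lambda_k$, so that $\lambda_0=\sum k\lambda_k$ and
$\lambda=\sum k^2\lambda_k$. The controller removes single electrons at rate
$r_+(V)$ and adds them at rate $r_-(V)$, where $V$ is the potential that it
senses. For pulsed light these rates are averaged over a cycle. At the operating
point $r_--r_+=\lambda_0$, and there we define
\begin{equation}
\Lambda=r_++r_-,\quad
V_s=\frac{\Lambda}{d(r_--r_+)/dV},\quad
\gamma=\frac{e\Lambda}{CV_s}.
\label{eq:defs}
\end{equation}
A stable controller has $V_s>0$, and its relaxation rate is $\gamma$.

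Two technical noises must be included. Measured from the operating point, the
sensed potential is $V=eq/C+u(t)$, where $u$ describes drifts of the reference,
such as those of surface potentials. Changes in light intensity or yield add a
current $\Lambda\delta(t)/2$, where $\delta$ is the fractional imbalance between
the two directions. To first order,
\begin{equation}
dq=-\gamma\Big[q+\frac{C}{e}\Big(u-\frac{V_s\delta}{2}\Big)\Big]dt+dM .
\label{eq:sde}
\end{equation}
Here $M$ is the sum of all jumps minus their expected value. Its increments are
uncorrelated and have variance $(\lambda+\Lambda)\,dt$, whatever the distribution
of jump sizes. For uncorrelated $u$ and $\delta$, a Fourier transform gives
\begin{equation}
S_q=\frac{2(\lambda+\Lambda)+\gamma^2(C/e)^2\,(S_u+V_s^2S_\delta/4)}
{\omega^2+\gamma^2}.
\label{eq:spec}
\end{equation}
We call the part with $S_u=S_\delta=0$ the intrinsic noise. Its variance is
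\begin{equation}
\sigma_q^2=\frac{\lambda+\Lambda}{2\gamma}
=\frac{CV_s}{2e}\Big(1+\frac{\lambda}{\Lambda}\Big).
\label{eq:var}
\end{equation}
The rates vary on a charge scale of order $CV_s/e$. This exceeds $\sigma_q$ by a
factor of several hundred or more in our examples, which justifies the
linearization. For the deflection controller we also bound its error explicitly.

The intrinsic noise lies below $S_0$ exactly when
$\Lambda\omega^2<\lambda\gamma^2$, that is, when
\begin{equation}
\Lambda>\frac{1}{\lambda}\Big(\frac{\omega CV_s}{e}\Big)^2 .
\label{eq:cross}
\end{equation}
A weak photocurrent thus adds noise, while a strong one removes it. Both the
current required and the sensitivity to $\delta$ are set by $V_s$, so we ask how
small $V_s$ can be.

We call a controller a \emph{barrier controller} if $V$ acts only by changing
the energy that an electron from a metal needs to cross the gap. Precisely, we
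require $r_+$ and $r_-$ to be sums or integrals of terms
\begin{equation}
r_j(V)=a_j\int_{B_j(V)}^{\infty}F(\epsilon-h\nu_j)\,d\epsilon ,
\label{eq:barrier}
\end{equation}
where $F(x)=1/(1+e^{x/k_BT})$ and the weights $a_j\ge0$ do not depend on $V$.
The energy $\epsilon$ and the barrier $B_j$ are measured from the Fermi level of
the emitter. The index $j$ labels the surface element, photon energy, pulse
phase and energy of motion along the surface. Work functions, bias voltages and
illumination may differ arbitrarily between terms. This class contains the
parallel-plate description of DC and pulsed discharge \cite{LPF18,Inchauspe},
before its thermal tail is dropped in favor of a triangular energy distribution.

Every barrier controller satisfies
\begin{equation}
V_s\ge k_BT/e=25.2\,\mathrm{mV}.
\label{eq:limit}
\end{equation}
To see this, raise the potential of the mass by $dV$. By the maximum principle
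the potential at any point in the gap rises by an amount between 0 and $dV$, so
$|dB_j/dV|\le e$. Next, $F(x+s)\ge F(x)e^{-s/k_BT}$ for $s\ge0$, and therefore
$r_j\ge a_jk_BT\,F(B_j-h\nu_j)$. Combining the two,
\begin{equation}
\Big|\frac{dr_j}{dV}\Big|\le e\,a_jF(B_j-h\nu_j)\le\frac{e\,r_j}{k_BT}.
\label{eq:slope}
\end{equation}
Summing over $j$ proves Eq.~(\ref{eq:limit}). The constant cannot be improved.
Take one gap in which only the mass emits and another in which only the wall
emits, and bias each so that its barrier lies many $k_BT$ above the photon
energy. Both currents then restore, and both approach equality in
Eq.~(\ref{eq:slope}).

Let $N_T=Ck_BT/e^2=5.4\times10^6$. Equations (\ref{eq:spec}), (\ref{eq:var})
and (\ref{eq:limit}) give three limits on any barrier controller:
\begin{align}
S_q&\ge\frac{2(\lambda+\Lambda)}{\omega^2+(\Lambda/N_T)^2},
\label{eq:b1}\\
\sigma_q^2&\ge N_T/2,
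\label{eq:b2}\\
S_q&\ge\min\{S_0,\;N_T^2S_\delta/4\}.
\label{eq:b3}
\end{align}
The last holds because Eq.~(\ref{eq:spec}) is at least the mean of $S_0$ and
$(CV_s/2e)^2S_\delta$ with weights $\omega^2$ and $\gamma^2$. It does not
involve the optical power. If $S_\delta^{1/2}\ge0.03/\rtHz$ at 0.1\,mHz, no
barrier controller can reduce the cosmic-ray noise at that frequency.

Balanced illumination approaches these limits and removes the leading sources of
$\delta$. Suppose that the mass and housing are made of the same metal, are at
the same temperature, and absorb the same irradiance from one LED on all surfaces
that exchange electrons. In Fowler's model the excited electrons in a conductor
with Fermi level $\mu$ have an isotropic occupation $g(\epsilon-\mu)$. The
function $g(x)$ is a positive superposition of the functions $F(x-h\nu)$, and it
is now the same for both conductors. For elastic transport between two
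conductors, unitarity makes the total transmission $\mathcal T(\epsilon,V)$ equal
in the two directions, even in a static magnetic field \cite{Buttiker}. With
$\mu=0$ in the housing and $\mu=-eV$ in the mass,
\begin{equation}
r_--r_+=\frac1h\int\mathcal T(\epsilon,V)\,
[g(\epsilon)-g(\epsilon+eV)]\,d\epsilon .
\label{eq:wire}
\end{equation}
This vanishes at $V=0$ for every $\mathcal T$ and $g$. Up to terms of order
$\lambda_0/\Lambda$, changes in LED power, LED spectrum, geometry and work
functions therefore do not contribute to $\delta$. Work function changes still
enter $u$, as they would with a grounding wire. If the irradiance departs from
uniformity by at most a fraction $\eta$, each rate changes by at most that
fraction, so $|\delta|\le2\eta$.

The derivative of $\mathcal T$ drops out of the slope of Eq.~(\ref{eq:wire}) at
$V=0$. Using $-F'=F(1-F)/k_BT$, we find
\begin{equation}
V_s=\frac{2\int\mathcal T g\,d\epsilon}{e\int\mathcal T(-g')\,d\epsilon}
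\ge\frac{2k_BT}{e}.
\end{equation}
Equality is approached for light below threshold. The current noise is then the
Johnson noise of the conductance $e\Lambda/V_s$, so the light acts as a
contactless resistor. In a planar gap $\mathcal T$ grows linearly above the
barrier. Monochromatic light exactly at threshold then gives
$V_s=(\pi^2/6\ln2)k_BT/e=60\,$mV.

The cost of this scheme is optical power. By Fowler's law, the yield at threshold
is $2\times10^{-3}$ of the yield 0.7\,eV above it. Taking $10^{-5}$ for the
latter, within the range quoted for gold \cite{LPF18}, a rate
$\Lambda=2\times10^6\,\mathrm{s}^{-1}$ needs about $60\,\mu$W of absorbed light.
The intrinsic noise is then six times below $S_0^{1/2}$ at 0.1\,mHz
(Table~\ref{tab}), but heating and radiation pressure would have to be budgeted.

To pass Eq.~(\ref{eq:limit}), the potential must steer electrons instead of
stopping them. In Fig.~\ref{fig:setup}, let the face of the mass occupy
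$0\le y\le L$ in the plane $z=0$, with the wall at $z=-d$. The slits are at
$y=-L$ and $y=0$ and have width $w<d/8$. The second is centered at $z=-d/2$, and
the line through both centers meets the far edge, $y=L$, $z=0$. We assume that
the gun fills both slits uniformly. We take the field to be uniform, of magnitude
$|V|/d$, over the face and zero elsewhere. An electron that strikes the mass
sticks with a fixed probability, and all other electrons are absorbed by grounded
surfaces.

Consider an electron with kinetic energy $E$ along $y$, passing the slits at
offsets $s_1$ and $s_2$ from their centers. Its parabola reaches $y=L$ at
\begin{equation}
z(L)=2s_2-s_1+w\frac{V}{W},\qquad W=\frac{4Ewd}{eL^2}.
\label{eq:traj}
\end{equation}
For $V\ge-3W/2$ the slope $dz/dy$ is everywhere at least $(d/2-4w)/L>0$, so the
electron strikes the mass exactly when $z(L)\ge0$. For smaller $V$ the whole
trajectory lies farther from the mass, and every electron misses. The offsets are
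independent and uniform on $[-w/2,w/2]$. Hence $2s_2-s_1$ has a trapezoidal
density, which equals $1/2w$ on $[-w/2,w/2]$ and falls to zero at $\pm3w/2$. The
probability $p(V)$ of striking the mass rises monotonically from 0 at $-3W/2$ to
1 at $3W/2$. Its slope never exceeds $1/2W$, and
\begin{equation}
p(V)=\frac12+\frac{V}{2W}\qquad\text{for }|V|\le W/2 .
\label{eq:ramp}
\end{equation}

The temperature does not appear, because at $V=0$ electrons of all energies move
on straight lines. A spread in $E$ replaces $E$ in the slope by its harmonic
mean, and the smallest $E$ then sets the linear range. The spread does not move
the null. The cathode work function likewise enters only through $E$ and the beam
current.

Set the gun so that $r_-=2n\,p(V)$, and the UV LED so that $r_+=n-\lambda_0$. The
operating point is then $V=0$, where $\Lambda=2n-\lambda_0$ and
\begin{equation}
\gamma=\frac{en}{CW},\qquad V_s\le2W=\frac{8Ewd}{eL^2}.
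\label{eq:main}
\end{equation}
The intrinsic noise obeys, at every frequency,
\begin{equation}
S_q^{1/2}\le\frac{CW}{e}\,\frac{\sqrt{2(\lambda+2n)}}{n}.
\label{eq:result}
\end{equation}
For $w<k_BTL^2/(8Ed)$ the controller violates Eq.~(\ref{eq:limit}). There is no
conflict with thermodynamics, since the beam is driven and the slits discard
electrons with the wrong transverse velocity.

The saturation of $p$ does not spoil this result. Set $u=\delta=0$ and
$Q=CW/2e$, so that $\gamma=n/2Q$. The exact drift is $m(q)=n-2n\,p(eq/C)$. It
equals $-\gamma q$ for $|q|\le Q$, and satisfies $|m|\le n$ and
$|m+\gamma q|\le\gamma(|q|-Q)_+$. In the stationary state we can write
$q=q_1+q_2$, with
\begin{align}
q_1(t)&=\int_{-\infty}^te^{-\gamma(t-s)}\,dM(s),\\
q_2(t)&=\int_{-\infty}^te^{-\gamma(t-s)}\,[m(q(s))+\gamma q(s)]\,ds .
\end{align}
Stationarity gives $\langle r_-\rangle=n$, so $q_1$ has exactly the intrinsic
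spectrum of Eq.~(\ref{eq:spec}). By Jensen's inequality,
$\langle q_2^2\rangle\le\langle(|q|-Q)_+^2\rangle$.

Now suppose that no single event changes $q$ by more than $J$, where
$J\ge8(3+\lambda/n)$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the expected rate of
change of $e^{q/J}$ is at most
\begin{equation}
\frac{e^{q/J}}{J}\Big[m(q)+\frac{\lambda+3n}{J}\Big]
\le\frac{e^{q/J}}{J}\Big[m(q)+\frac n8\Big].
\end{equation}
The last bracket is at most $-n/8$ for $q\ge Q/2$, and at most $9n/8$ elsewhere.
The same argument applies to $-q$. These drift conditions ensure that a
stationary state exists and that the stationary mean of the right-hand side is
nonnegative \cite{Meyn}. It follows that the contribution of $q\ge Q/2$ to
$\langle e^{q/J}\rangle$ is at most $9e^{Q/2J}$. Markov's inequality then gives
$P(|q|\ge Q+x)\le18\,e^{-(Q/2+x)/J}$ for $x\ge0$, and integrating against
$2x\,dx$ gives
\begin{equation}
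\langle q_2^2\rangle\le36J^2e^{-Q/2J}.
\label{eq:tail}
\end{equation}

As an example we use the LPF dimensions $L=46\,$mm and $d=4\,$mm, with
$w=50\,\mu$m and $E=2\,$eV. At this energy an incident electron cannot release
two electrons from gold. The Fresnel length, about $9\,\mu$m, is well below $w$.
We find $W=0.76\,$mV, $V_s=1.5\,$mV and $Q=8.1\times10^4$. At
$n=10^5\,\mathrm{s}^{-1}$, the order of the rate demonstrated in
Ref.~\cite{Pollack}, the relaxation time is 1.6\,s and
\begin{equation}
S_q^{1/2}\le1.03\times10^3\,e/\rtHz,\qquad\sigma_q=4.0\times10^2\,e .
\end{equation}
The variance equals the equilibrium charge variance of the same capacitor at
9\,K. For $J=10^3$, Eq.~(\ref{eq:tail}) is below $10^{-9}$. Rarer and larger
events are removed at a rate of at least $n/2$. A jump of $10^6\,e$, the size
reported in Ref.~\cite{Pollack}, is brought back into the linear range in about
20\,s.

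\begin{table}
\caption{Intrinsic charge noise at 0.1\,mHz and rms charge. The first row uses
the rate measured by LPF. The others are calculated. The second row is the best
that any barrier controller can do at that $\Lambda$.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & $\Lambda$ & $V_s$ & $S_q^{1/2}$ & $\sigma_q$\\
 & (s$^{-1}$) & (mV) & ($e/\rtHz$) & ($e$)\\
\hline
Cosmic rays alone & 0 & -- & $7.8\times10^4$ & --\\
Thermal limit & $2\times10^5$ & 25 & $1.7\times10^4$ & 1600\\
Balanced light & $2\times10^6$ & 60 & $1.3\times10^4$ & 2500\\
Deflection & $2\times10^5$ & 1.5 & $1.0\times10^3$ & 400\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} compares these values with the limits. By Eq.~(\ref{eq:cross}),
the deflection controller is quieter than the uncontrolled mass below 7.6\,mHz.
Above that frequency it is noisier, but it remains bounded by
Eq.~(\ref{eq:result}). We can convert to acceleration using the LPF coupling of
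291\,pF/m and mass of 1.93\,kg \cite{LPF17}. For an uncompensated stray potential
of 100\,mV, the intrinsic contribution at 0.1\,mHz falls from 5.5 to
$0.07\,\mathrm{fm\,s^{-2}}/\rtHz$.

The currents needed are small. With a yield of $10^{-6}$, the mass must absorb
about 80\,nW. By Eq.~(\ref{eq:slope}), the voltage dependence of this
photocurrent, which we neglected, alters the restoring slope by at most
$eW/k_BT=3\%$. If reflected light returns a fraction $R$ of it, $\Lambda$ and
$V_s$ grow by $1/(1-R)$. A cathode with current density $j$ and mean transverse
energy $E_\perp$ sends a flux $(j/e)(E/\pi E_\perp)(wb/L)^2$ through slits of
length $b$. For $b=2\,$mm, $E_\perp=50\,$meV and a sticking probability of one
half, our example requires $j\approx1\,\mathrm{nA/mm^2}$. On average the gap then
holds far less than one beam electron, and the recoil noise is below
$10^{-21}\,\mathrm{N}/\rtHz$.

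Fringe fields, static patch potentials and scattering at the slits will change
the shape of $p(V)$. The advantage does not depend on that shape. Suppose only
that $p$ rises smoothly from $1/4$ to $3/4$ over an interval $\Delta V$. The
integral of $p'/p$ over this interval is $\ln3$, so at some point
$p/p'\le\Delta V/\ln3$. Adjusting the UV LED to operate there gives
\begin{equation}
V_s\le\frac{2p}{p'}\le\frac{2\,\Delta V}{\ln3}.
\end{equation}
The thermal limit is therefore passed whenever $\Delta V<13.8\,$mV, which is 18
times the ideal width. This condition can be tested by measuring one
current--voltage curve.

Technical noise is likely to dominate in practice. A fractional change in the
output of either LED moves the operating point by only $W$ times that fraction.
The corresponding coefficient is at least 12.6\,mV for an imbalance $\delta$ in
any barrier controller, and is about 180\,mV for the LED drive current in the
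two-LED system of Ref.~\cite{Wang}.

Reference noise is not suppressed. By Eq.~(\ref{eq:traj}), motion of the edge
relative to the beam contributes $W/w=15\,\mu\mathrm{V}/\mu\mathrm{m}$ to $u$. A
uniform magnetic field $B$ along the slits displaces an electron of speed $v$ and
mass $m_e$ by $eBL^2/(m_ev)$ from the line through the slits. This is equivalent
to $u=2vBd$, or $6.7\,\mu$V/nT. Holding this term to $30\,\mu\mathrm{V}/\rtHz$
requires about $4\,\mathrm{nT}/\rtHz$. That calls for a magnetic shield, or for a
second beam in the opposite direction, for which the sign is reversed.

Surface potential fluctuations of $30\,\mu\mathrm{V}/\rtHz$ have been measured
between gold-coated plates above about 0.1\,mHz \cite{surface}. If the total
$S_u^{1/2}$ has this value and $S_\delta^{1/2}=0.03/\rtHz$, Eq.~(\ref{eq:spec})
gives $8\times10^3\,e/\rtHz$ at 0.1\,mHz. This is almost ten times below the
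cosmic-ray level, under conditions in which Eq.~(\ref{eq:b3}) forbids any barrier
controller from going below that level at all. A narrow beam, however, samples
less area than those plates and passes close to the slit jaws, so its $S_u$ may
be larger. We have not calculated it. Some net gain at 0.1\,mHz remains for
$S_u^{1/2}<0.36\,\mathrm{mV}/\rtHz$.

We have also assumed that there is no AC field along the beam, as for an
optically sensed mass with grounded surroundings. The 100\,kHz sensing bias used
on LPF \cite{LPF18} would require gating or guarding of the beam, which we have
not analyzed.

We have shown that passive photoelectric discharge can reduce the charge noise of
a proof mass as well as remove its mean charge. Control by a retarding potential
is limited by the temperature of the emitter, through
Eqs.~(\ref{eq:b1})--(\ref{eq:b3}). Control by deflection replaces $k_BT/e$ with a
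voltage fixed by the geometry and the beam energy. It keeps the light sources,
charging rate and grounded surroundings of the original DC scheme, and its
calculated intrinsic noise is 76 times below the flight value at 0.1\,mHz.
Whether an instrument approaches that level depends on the reference noise, which
a torsion pendulum experiment could determine.

\begin{thebibliography}{99}
\bibitem{Antonucci} F. Antonucci \emph{et al.}, Phys. Rev. Lett. \textbf{108},
181101 (2012).
\bibitem{LPF17} M. Armano \emph{et al.}, Phys. Rev. Lett. \textbf{118}, 171101
(2017).
\bibitem{LIGO} D. V. Martynov \emph{et al.}, Phys. Rev. D \textbf{93}, 112004
(2016).
\bibitem{Pollack} S. E. Pollack, M. D. Turner, S. Schlamminger, C. A. Hagedorn,
and J. H. Gundlach, Phys. Rev. D \textbf{81}, 021101 (2010), arXiv:0912.1769.
\bibitem{LPF18} M. Armano \emph{et al.}, Phys. Rev. D \textbf{98}, 062001
(2018).
\bibitem{Inchauspe} H. Inchausp\'e \emph{et al.}, arXiv:2005.00917.
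\bibitem{Yang} F. Yang \emph{et al.}, Rev. Sci. Instrum. \textbf{91}, 124502
(2020).
\bibitem{Wang} S. Wang, S. Saraf, J. Lipa, D. Yadav, and S. Buchman,
arXiv:2112.15234.
\bibitem{Hollington} D. Hollington, J. T. Baird, T. J. Sumner, and P. J. Wass,
arXiv:1705.06256.
\bibitem{DalBosco} D. Dal Bosco, \emph{Torsion Pendulum Testing of the LISA
Charge Management System}, Ph.D. thesis, University of Trento (2023).
\bibitem{Fowler} R. H. Fowler, Phys. Rev. \textbf{38}, 45 (1931).
\bibitem{Pierce} J. R. Pierce, Proc. IRE \textbf{31}, 657 (1943).
\bibitem{Nigues} A. Nigu\`es, A. Siria, and P. Verlot, arXiv:1411.0548.
\bibitem{Buttiker} M. B\"uttiker, Phys. Rev. Lett. \textbf{57}, 1761 (1986).
\bibitem{Meyn} S. P. Meyn and R. L. Tweedie, Adv. Appl. Probab. \textbf{25}, 518
(1993).
\bibitem{surface} S. E. Pollack, S. Schlamminger, and J. H. Gundlach, Phys. Rev.
Lett. \textbf{101}, 071101 (2008).
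\end{thebibliography}

\end{document}
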